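\documentclass[aps,pra,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Positronium Rydberg excitation above 90\% with chirped pulses
in a magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antihydrogen formation by charge exchange needs positronium (Ps) in Rydberg
levels. For a cloud at 100~K in a field of 1~T, incoherent two--step excitation
was predicted to yield 30\%, and about 25\% has been measured in related
conditions. We consider instead two consecutive chirped picosecond pulses. We
prove that the survival probability in each step is the exponential of minus
the linear absorption, with an explicit error bound valid for any level
structure. We also bound the change of this absorption caused by the motional
Stark and diamagnetic terms. In a rotating--wave model of the resonant levels,
without fine structure but with thermal averaging and decay, at least 92\% of
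the atoms reach a Rydberg band centered on $n=20$. For a cloud of 6~mm$^2$ the
pulse energies are 0.03 and 1.4~mJ. For a flat band we also find the largest
efficiency that any pair of pulses of given fluences can reach.
\end{abstract}

\maketitle

\section{Introduction}

Tests of the equivalence principle and of CPT symmetry with antimatter depend
on the supply of cold antihydrogen. A pulsed source is provided by the reaction
$Ps^*+\bar p\to\bar H^*+e^-$, demonstrated by the AEgIS collaboration
\cite{amsler}. The cross section grows roughly as the fourth power of the Ps
principal quantum number $n$, and the yield is proportional to the fraction of
the Ps cloud that lasers can bring to Rydberg levels.

This excitation is difficult because Ps is light. The first transition has a
large Doppler width. In the magnetic field of the trap, each atom also sees its
own motional electric field, which spreads the Rydberg levels into overlapping
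fans. Castelli, Boscolo, Cialdi, Giammarchi and Comparat \cite{castelli}
studied the problem at 100~K and 1~T for incoherent nanosecond pulses. Assuming
uniform mixing of the sublevels, they argued that the Rydberg absorption rate
is independent of $n$ and of the velocity. Their few--level simulations gave
30\% for the sequence $1\to3\to25$ and 24\% for $1\to2\to25$. They suggested
coherent transfer as a way to do better, and identified the complicated Rydberg
structure as the obstacle.

Rydberg Ps was first observed in Ref.~\cite{ziock}. Cassidy \emph{et al.}\
\cite{cassidy} reached about 25\% overall, limited by the spectral overlap in
the first step. They found about 90\% for the second step alone, and attributed
it to suppressed stimulated emission. AEgIS excited up to 15\% of its cloud to
$n=3$ and studied the Rydberg step at 1~T \cite{aghion,antonello}. Further
experiments are described in Refs.~\cite{baker,review}. Short coherent pulses
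have been considered for low Ps levels \cite{madsen} and for cooling
\cite{malamant}, and Ps has been cooled with a chirped pulse train \cite{shu}.
We know of no work establishing an overall Rydberg efficiency substantially
above 30\% for the hot, magnetized cloud.

Population transfer by chirped pulses is well known in atoms and molecules
\cite{broers,cao}. Demkov and Osherov \cite{demkov} showed that a level swept
linearly through a band survives with a probability that depends only on the
total coupling strength. Their solution requires a constant coupling acting for
an infinite time. To use it for Ps one needs an error bound for pulses of
finite energy that are much shorter than the intermediate lifetime. One also
needs to control the line strength in the crossed fields.

We derive both bounds and apply them to the sequence $1\to2\to$ high $n$. The
efficiency is at least 92\% for one choice of pulses. It is at least 47\% at
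the fluences for which Ref.~\cite{castelli} found 24\%. We then calculate the
limit that the fluences impose on any excitation scheme. All our numbers follow
from closed formulas and short sums; no simulation is used.

\section{Modeling the chirped excitation from $n=1$ to the Rydberg band}

Unless units are shown, we set $\hbar=1$ and measure lengths in $2a_0$ and
energies in 13.606~eV, so that $E_n=-1/2n^2$. With the magnetic field along $z$
and the motional field along $x$, the orbital Hamiltonian is \cite{avron}
\begin{equation}\label{ham}
 H=H_0+U,\qquad H_0=-\frac{\nabla^2}{2}-\frac1r,\qquad
 U=Fx+\beta(x^2+y^2).
\end{equation}
There is no linear orbital Zeeman term, because the two masses are equal. At
1~T, $\beta=3.62\times10^{-11}$. At 100~K each velocity component is Gaussian
with standard deviation $v_T=2.753\times10^4$~m/s. The variable
$u=v_\perp^2/2v_T^2$ has probability density $e^{-u}$, and
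$F^2=9.17\times10^{-14}\,u$.

Both lasers propagate across the magnetic field and are polarized along it.
Their wavelengths are 243.0~nm and 736.4~nm, the latter being resonant with
$2\to20$. The Doppler shifts $\Delta_1,\Delta_2$ have standard deviations
$\sigma_1=7.12\times10^{11}$~s$^{-1}$ and
$\sigma_2=2.35\times10^{11}$~s$^{-1}$.

The first laser populates $2p_z$. This is the only $n=2$ orbital that is odd
under $z\to-z$, a symmetry of $H$. It is therefore not Stark mixed within its
shell, whatever the velocity. The $n=3$ shell lacks this property, and its
longer lifetime matters little for picosecond pulses.

The model is defined by the following assumptions.
\begin{itemize}
\item Each pulse is uniform over the cloud and drives its own transition, in
the dipole and rotating--wave approximations. The $1s$ and $2p_z$ orbitals are
unperturbed.
\item As in Ref.~\cite{castelli}, the atoms start in the surviving triplet
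states $m_S=\pm1$, and fine structure and recoil are omitted.
\item The Rydberg band consists of all states of the full Hamiltonian
(\ref{ham}) in an energy window containing 99.96\% of the second laser's
spectrum. No assumption is made about their mixing.
\item No state decays faster than the $2p$ level, whose rate is
$\Gamma=(3.19~\mathrm{ns})^{-1}$.
\end{itemize}
The efficiency $\eta$ is the thermally averaged population of the band at the
end of the pulses. Decay is included in Sec.~\ref{final}.

In each step one state, with amplitude $a$, is coupled to a set of states with
amplitude vector $b$:
\begin{equation}\label{dyn}
 i\dot a=f(t)\,e^{i\alpha t^2/2}\langle V,b\rangle,\qquad
 i\dot b=Db+f(t)\,e^{-i\alpha t^2/2}\,aV,\qquad f(t)=e^{-t^2/2T^2}.
\end{equation}
Here $D$ is the bounded Hermitian operator of detunings and $V$ is the vector
of peak couplings. Initially $a=1$ and $b=0$. We take $\alpha>0$; the opposite
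sweep follows by complex conjugation and $D\to-D$. We define the bandwidth
$W=\alpha T$, the time--bandwidth product $N=WT$, and $\gamma=3W/4$.

First--order perturbation theory gives the transition probability
\begin{equation}\label{lin}
 \Lambda=\frac{2\pi}{\alpha\sqrt{1+N^{-2}}}
 \Big\langle V,\exp\Big[-\frac{D^2}{W^2(1+N^{-2})}\Big]V\Big\rangle
 \ \ge\ \frac{2\pi\langle V,e^{-D^2/W^2}V\rangle}{\alpha\sqrt{1+N^{-2}}}.
\end{equation}
We call $\Lambda$ the linear absorption; it may exceed one. Let $C$ be any
number with
\begin{equation}\label{cdef}
 C\ge\min\Big\{\frac{\|V\|}{\gamma},\
 \Big(1+\frac{28}{9N}\Big)\sup_{\omega\in\mathbb R}
 \|(\omega+i\gamma-D)^{-1}V\|\Big\},
\end{equation}
and put
\begin{equation}\label{pdef}
 p=e^{9/16}\,\frac{\|V\|C}{\gamma},\qquad \kappa=\frac{2}{1+\sqrt{1-4p}}.
\end{equation}
We prove in Appendix~\ref{applaw} that, \emph{for any $D$ and $V$ with $p<1/4$,
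the survival probability is}
\begin{equation}\label{law}
 |a(\infty)|^2=e^{-\Lambda+R},\qquad
 |R|\le\sqrt{2\pi}\,e^{9/8}\,\kappa^2\,\|V\|\,C^3\,T .
\end{equation}
At fixed fluence and bandwidth, $R=O(1/N)$. The levels may be resolved,
degenerate or continuous, and their spacing does not enter the bound.

\subsection{The step from $n=1$ to $n=2$}

Here $D=\Delta_1$ is a number. Let $m=\|V\|^2/\alpha$ and $C=\|V\|/\gamma$.
Then
\begin{equation}\label{step1}
 \Lambda\ge\frac{2\pi m\,e^{-\Delta_1^2/W^2}}{\sqrt{1+N^{-2}}},\qquad
 p\le3.121\,\frac mN,\qquad |R|\le18.31\,\frac{\kappa^2m^2}{N}.
\end{equation}
The fluence $\Phi_1$ fixes the integral of $\Lambda$ over the detuning,
\begin{equation}\label{sdef}
 S=2\pi\|V\|^2\!\int\! f^2dt=2\pi^{3/2}mW
 =\frac{4\pi^2\alpha_{\rm fs}\,d^2}{\hbar}\,\Phi_1 ,
\end{equation}
where $\alpha_{\rm fs}$ is the fine--structure constant and
$d^2=|\langle2p_z|z|1s\rangle|^2=0.5549\,(2a_0)^2$. A fluence of
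1~$\mu$J/cm$^2$ gives $S=1.698\times10^{11}$~s$^{-1}$.

We use the two parameter sets of Table~\ref{tab}, and denote by $P_1$ the
probability of remaining in $1s$. For set A, $|R|\le1.01$ and
$\Lambda\ge6.278\,(1-\Delta_1^2/W^2)$. The Gaussian average is
\begin{equation}\label{p1}
 \langle P_1\rangle\le
 \frac{e^{-5.268}}{\sqrt{1-12.56\,\sigma_1^2/W^2}}<0.0055 .
\end{equation}
For set B, $P_1\le\exp(0.122-2.158\,e^{-\Delta_1^2/W^2})$. We divide the range
of $|\Delta_1|/\sigma_1$ at $0.5$, $1$, $1.5$ and $2$, and take the supremum on
each interval. This gives $\langle P_1\rangle<0.340$.

\begin{table}
\caption{Pulse parameters and the resulting lower bounds on the efficiency.
Set B has the fluences of the $1\to2\to25$ example of Ref.~\cite{castelli}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & \multicolumn{2}{c}{Set A} & \multicolumn{2}{c}{Set B}\\
 & 243 nm & 736 nm & 243 nm & 736 nm\\ \hline
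$W$ ($10^{12}$ s$^{-1}$) & 7.44 & 7.44 & 1.139 & 7.44\\
$N$ & 25 & 100 & 20 & 100\\
$T$ (ps) & 3.36 & 13.44 & 17.56 & 13.44\\
Strength & $m=1$ & $\Lambda_0=6$ & $m=0.344$ & $\Lambda_0=2.07$\\
Fluence (mJ/cm$^2$) & 0.49 & 23.1 & 0.0257 & 8.0\\ \hline
Efficiency & \multicolumn{2}{c}{$\eta>0.92$} & \multicolumn{2}{c}{$\eta>0.47$}
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{The step from $n=2$ to the Rydberg band}

Let $\phi=z\,|2p_z\rangle$, and let $\mu$ be its spectral measure for $H$. Thus
$d\mu(E)$ is the squared dipole matrix element to the states in $dE$. Without
fields, the line $2\to n$ has weight $w_n$ and the line spacing is $n^{-3}$.
The strength per unit energy near $n=20$ is then $\rho=20^3w_{20}=17.55$.

We choose $W=3.6\times10^{-4}$. The laser is centered at
$E_c=E_{20}+\Delta_2$, and the window is $|E-E_c|\le5W/2$. For an atom at rest
it contains the unperturbed levels $n=16,\dots,37$, and the half--maximum points
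of the spectrum lie near $n=18$ and $n=23$. If $\Pi$ projects on the window,
then $D=(H-E_c)\Pi$ and $V=g\Pi\phi$, where $g$ is half the peak laser field.

A flat band of density $\rho$ would have the linear absorption
\begin{equation}\label{flat}
 \Lambda_0=2\pi^{3/2}g^2\rho\,T=\frac{\Phi_2}{\Phi_0},\qquad
 \Phi_0=\frac{13.606~\mathrm{eV}}{4\pi^2\alpha_{\rm fs}(2a_0)^2\rho}
 =3.85~\mathrm{mJ/cm^2},
\end{equation}
where $\Phi_2$ is the fluence. The real band is not flat, and the fields shift
its levels by more than their spacing. However, absorption averaged over a
width $W$ probes only a time of order $1/W$, during which the pair stays close
together and $U$ is small. This picture is familiar from wave--packet and
closed--orbit theory \cite{alber,du}.

Appendix~\ref{appband} turns it into inequalities. \emph{For every atom with
$u\le7$, that is, for 99.9\% of the cloud,}
\begin{equation}\label{band1}
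 \Lambda\ge\Lambda_0\,(0.95-0.063\,u),
\end{equation}
\emph{and, with $J=68+3.8\,u$,}
\begin{equation}\label{band2}
 \|V\|^2\le3g^2JW,\qquad
 \sup_\omega\|(\omega+i\gamma-D)^{-1}V\|^2\le g^2J/\gamma .
\end{equation}
These bounds include the diamagnetic term and the mixing of different $n$, both
omitted in Ref.~\cite{castelli}.

Put $j=g^2JT=\Lambda_0J/(2\pi^{3/2}\rho)$. For $N=100$, the second entry of
Eq.~(\ref{cdef}) gives
\begin{equation}
 p\le0.0483\,j,\qquad |R|\le0.226\,\kappa^2j^2 .
\end{equation}
In set A, $j$ grows from 2.088 to 2.904 as $u$ goes from 0 to 7, so $p<0.141$.
The bound on $R$ is convex in $u$ and lies below its chord. Hence
$|R|\le1.26+0.22\,u$. The probability $P_2$ of remaining in $2p_z$ therefore
obeys
\begin{equation}
 P_2\le e^{-4.44+0.60\,u}\qquad(u\le7).
\end{equation}
Counting all faster atoms as lost, we obtain
\begin{equation}\label{p2}
 \langle P_2\rangle\le e^{-4.44}\,\frac{1-e^{-2.8}}{0.4}+e^{-7}<0.0287 .
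\end{equation}
For set B the same steps give $|R|\le0.127+0.018\,u$,
$P_2\le e^{-1.83+0.15u}$ and $\langle P_2\rangle<0.190$.

\subsection{The complete sequence and its efficiency}\label{final}

We cut each pulse at $\pm4T$ and start the second when the first ends. By
Duhamel's formula, a cut changes the final state in norm by at most
\begin{equation}
 \|V\|\int_{|t|>4T}f\,dt<1.6\times10^{-4}\,\|V\|T .
\end{equation}
Here $\|V\|T=\sqrt{mN}$ in the first step and $\|V\|T\le\sqrt{3jN}$ in the
second. By Minkowski's inequality, the bounds on
$(\langle P_1\rangle,\langle P_2\rangle)$ become $(0.0057,0.0304)$ for set A
and $(0.341,0.193)$ for set B.

Without decay the efficiency is $\eta_0=\langle(1-P_1)(1-P_2)\rangle$. Our
bounds on $P_1$ and $P_2$, capped at one, are both nondecreasing in the speed
along the first beam. By Chebyshev's integral inequality we may average the two
factors separately. This gives $\eta_0>0.964$ for set A and $\eta_0>0.531$ for
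set B.

The sequence lasts $t_f=8(T_1+T_2)$, which is 134.4~ps for set A and 248~ps for
set B. We count only atoms that undergo no decay event. They evolve with an
additional anti--Hermitian term of norm at most $\Gamma/2$, which changes their
final state by at most $\Gamma t_f/2$. Therefore
\begin{equation}\label{main}
 \eta\ \ge\ \Big(\sqrt{\eta_0}-\frac{\Gamma t_f}{2}\Big)^2\ >\
 \begin{cases}0.92&\text{(set A)},\\ 0.47&\text{(set B)}.\end{cases}
\end{equation}
This is our main result. It holds for either sign of each chirp.

The pulses of set A have full widths at half maximum of 5.6~ps and 22~ps, and
spectral widths of 0.39~nm and 3.6~nm. Over the 6~mm$^2$ cloud of
Ref.~\cite{castelli} they carry 0.03~mJ and 1.4~mJ. For scale, the nanosecond
AEgIS lasers, which use the $n=3$ route, delivered 0.043~mJ and 1.6~mJ
\cite{antonello}.

The effects outside the model can be estimated as follows. These estimates are
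not part of the bound (\ref{main}).
\begin{itemize}
\item Fine structure couples the intermediate state, with a matrix element of
about 2.2~GHz, to $m_S=0$ states that the field displaces by 28~GHz. It diverts
up to about $4(2.2/28)^2=2.5\%$ of the atoms to other $n=2$ states. These still
absorb the second pulse, so the net loss should be much smaller.
\item Kramers' formula gives a Rydberg photoionization cross section of at most
about $5\times10^{-20}$~cm$^2$ at $n=20$. The corresponding loss in set A is
about 0.4\%.
\item Light shifts at the peak intensity of $10^9$~W/cm$^2$ are a few tenths of
a meV, compared with $\hbar W=4.9$~meV. The total recoil velocity is
$0.07\,v_T$.
\end{itemize}

\subsection{The highest efficiency at given fluences}

We now ask how much any other pair of pulses could achieve. In this subsection
only, we treat the band as a flat continuum. The second laser then empties
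$2p_z$ irreversibly at a velocity--independent rate $\Gamma_2(t)$, with
$\int\Gamma_2\,dt=\Phi_2/\Phi_0$. Annihilation is omitted. The pulses may have
any shape, phase and overlap, so noisy pulses and stimulated Raman adiabatic
passage are included.

Appendix~\ref{applimit} shows that \emph{every such scheme satisfies}
\begin{equation}\label{limit}
 \eta\le\eta_*\,\big(1-e^{-\Phi_2/\Phi_0}\big),\qquad
 \eta_*=\operatorname{erf}\frac{x_0}{\sqrt2}
 -\sqrt{\frac2\pi}\,x_0\,e^{-x_0^2/2},
\end{equation}
\emph{where}
\begin{equation}\label{x0}
 x_0^3=\frac{3S}{2\sigma_1}=\frac{\Phi_1}{2.8~\mu\mathrm{J/cm^2}} .
\end{equation}
\emph{Without radiative decay, consecutive pulses approach this limit
arbitrarily closely.} The first pulse should be strongly chirped, with a power
spectrum close to the parabola $x_0^2-\Delta_1^2/\sigma_1^2$ cut off at its
zeros.

At the fluences of set B the limit is $0.78\times0.87=0.68$. An efficiency of
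90\% on this route requires more than 43~$\mu$J/cm$^2$ at 243~nm and more than
8.8~mJ/cm$^2$ at 736~nm. In this model, then, some increase over the fluences
of Ref.~\cite{castelli} is unavoidable.

\section{Conclusions}

Efficient coherent excitation of Ps in a magnetic field does not require
knowledge of the individual Rydberg sublevels. Equation~(\ref{law}) reduces the
strong--field dynamics to the linear absorption, and Eq.~(\ref{band1}) bounds
that absorption for the full crossed--field Hamiltonian. Within the stated
model, they give more than 92\% at 100~K and 1~T. This is about three times the
prediction of Ref.~\cite{castelli}. Equation~(\ref{limit}) gives the
corresponding limit for arbitrary pulses and a flat band.

The cost is a higher fluence and a wider spectrum. The second laser has a full
width of 8~meV, about ten times that used for the same route in
Ref.~\cite{castelli}. Equation~(\ref{law}) also holds for narrower pulses, but
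our bound on their linear absorption becomes weak.

We have not bounded the distribution of the atoms inside the band. The
Demkov--Osherov picture suggests that the levels crossed first are favored. In
set A most atoms would then have energies corresponding to
$16\lesssim n\lesssim20$ for an upward sweep and $20\lesssim n\lesssim28$ for a
downward sweep. Like the 30\% of Ref.~\cite{castelli}, our efficiency does not
include later ionization by the motional field \cite{antonello}. That loss must
be weighed against the charge exchange cross section when the sweep direction
is chosen.

\appendix

\section{Survival probability for a finite chirped pulse}\label{applaw}

We move the time integration to a complex path, as was done for constant
couplings in Refs.~\cite{shytov,sinitsyn}. For a finite pulse the path must
stay at a finite distance from the real axis, and the remainder has to be
bounded.

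Let $t=s+i\tau$ with $\tau=3T/4$, so that $\alpha\tau=\gamma$. In the variables
$(a,e^{iDt}b)$, the coefficients of Eq.~(\ref{dyn}) are entire. They decay like
a Gaussian in $s$, uniformly for $0\le\operatorname{Im}t\le\tau$. The Dyson
series therefore converges uniformly in this strip. By Cauchy's theorem,
$a(\infty)$ and each of its Dyson terms can be calculated on the shifted line.

Let $\|\cdot\|_q$ be the $L^q$ norm in $s$ on that line. Direct calculation
gives
\begin{equation}\label{norms}
 \|f\|_\infty^2=e^{9/16},\qquad \|f\|_4^4=e^{9/8}\,T\sqrt{\pi/2},\qquad
 \|\dot f\|_q\le\|f\|_q/T\quad(q=4,\infty).
\end{equation}
As long as $a\neq0$, write $b=e^{-i\alpha t^2/2}a\,\xi$ and
$\chi=f\langle V,\xi\rangle$. Then
\begin{equation}\label{ric}
 i\dot a=\chi a,\qquad i\dot\xi=(D-\alpha t)\xi+fV-\chi\xi,\qquad
 \xi(-\infty)=0 .
\end{equation}
The propagator $\mathcal U(s,s')$ generated by $D-\alpha t$ has norm
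$e^{-\gamma(s-s')}$. By Young's inequality, integration against it over $s'<s$
has norm at most $1/\gamma$ on every $L^q$. Define
\begin{equation}
 \xi_1(s)=-i\int_{-\infty}^s\mathcal U(s,s')fV\,ds',\qquad
 \tilde\xi_1(s)=\int_s^\infty\mathcal U(s',s)^\dagger f^*V\,ds' .
\end{equation}
Equation~(\ref{ric}) becomes
\begin{equation}\label{duh}
 \xi=\xi_1+i\int_{-\infty}^s\mathcal U(s,s')\,\chi\xi\,ds' .
\end{equation}

\emph{The linear terms.} We claim that
\begin{equation}\label{x1}
 \|\xi_1\|_q,\ \|\tilde\xi_1\|_q\le C\|f\|_q\qquad(q=4,\infty).
\end{equation}
For the first entry of Eq.~(\ref{cdef}) this is Young's inequality. For the
second, call the supremum $Q$ and put $\xi_0=f(\alpha t-D)^{-1}V$. Then
\[
 \|\xi_0\|_q\le Q\|f\|_q,\qquad
 \|\dot\xi_0\|_q\le\Big(\frac1T+\frac\alpha\gamma\Big)Q\|f\|_q
 =\frac{7Q}{3T}\|f\|_q .
\]
Also $\xi_1-\xi_0=-\int_{-\infty}^s\mathcal U\dot\xi_0\,ds'$. Since
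$7/(3\gamma T)=28/(9N)$, the claim follows for $\xi_1$. The same argument,
backward in $s$, applies to $\tilde\xi_1$.

\emph{The full solution.} Write the supremum of $\|\xi\|$ up to time $s$ as
$Z(s)\,C\|f\|_\infty$. Equations~(\ref{duh}) and (\ref{x1}) give
$Z\le1+pZ^2$. The function $Z$ is continuous and starts from zero. For $p<1/4$
it cannot exceed the smaller root, which is $\kappa$. Thus $\xi$ stays bounded
and $a=\exp(-i\int\chi\,ds)$ never vanishes. Moreover
$|\chi|\le p\kappa\gamma=(1-1/\kappa)\gamma$. Inserting this in
Eq.~(\ref{duh}) gives
\begin{equation}\label{x4}
 \|\xi\|_4\le\kappa\|\xi_1\|_4\le\kappa C\|f\|_4 .
\end{equation}

\emph{The exponent.} Substituting Eq.~(\ref{duh}) in $-i\int\chi\,ds$ and
exchanging the integrations, we find
\begin{equation}\label{lna}
 \ln a(\infty)=-i\int f\langle V,\xi_1\rangle\,ds
 +\int\chi\,\langle\tilde\xi_1,\xi\rangle\,ds .
\end{equation}
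The first term is the second--order Dyson term of $a(\infty)$. Evaluated on the
real axis, its real part is
\[
 -\frac12\Big\|\int f\,e^{-i\alpha t^2/2}e^{iDt}V\,dt\Big\|^2=-\frac\Lambda2 .
\]
Hence $R$ is twice the real part of the second term. H\"older's inequality gives
\begin{equation}\label{general}
 |R|\le2\|V\|\,\|f\|_4\|\tilde\xi_1\|_4\|\xi\|_4^2
 \le2\kappa^2\|V\|C^3\|f\|_4^4 ,
\end{equation}
which is Eq.~(\ref{law}).

With $C=\|V\|/\gamma$ and $p=\|f\|_\infty^2\|V\|C/\gamma$, the proof of
Eq.~(\ref{general}) also applies to $f(t)=f_0(t/T)$, where $f_0$ is a real
polynomial times a Gaussian. For fixed $f_0$ and $\|V\|^2/\alpha$ it gives
$R=O(1/N)$, uniformly in $D$.

\section{Line strength in the crossed fields}\label{appband}

Let $G(\zeta)=\langle\phi,(H-\zeta)^{-1}\phi\rangle$, and define $G_0$ in the
same way with $H_0$. We work in the rectangle
\begin{equation}\label{rect}
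 \zeta=E+iy,\qquad -2.5\times10^{-3}\le E\le0,\qquad
 \tfrac34W\le y\le\tfrac54W .
\end{equation}

\emph{The field--free spectrum.} The hydrogenic dipole integrals \cite{bethe}
give $w_1=0.555$, $w_2=9$ and, for $n\ge3$,
\begin{equation}\label{wn}
 n^3w_n=\frac{2^{15}}{9}\Big[1+\frac{64}{5}\,\frac{n^2-1}{n^2-4}\Big]
 \Big(1-\frac4{n^2}\Big)^{-6}\Big(\frac{n-2}{n+2}\Big)^{2n}.
\end{equation}
This expression decreases with $n$. It equals 19.86 at $n=10$ and tends to
16.86. The continuum density decreases from the latter value.

We compare this spectrum with one having weights $20/n^3$ and continuum density
20. Write $\zeta=-1/2\nu^2$ with $\nu$ in the first quadrant, and let
$h(k)=\operatorname{Im}\nu/|k-\nu|^2$. Partial fractions give
\[
 \operatorname{Im}\sum_{n\ge1}\frac{n^{-3}}{E_n-\zeta}
 =\sum_{n\ge1}[h(n)-h(-n)]
 \le\pi\coth(\pi\operatorname{Im}\nu)-2\arg\nu+h(0).
\]
Here we used $\sum_{n\in\mathbb Z}h(n)=-\pi\operatorname{Im}\cot\pi\nu$ and
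the integral comparison $\sum_{n\ge1}h(-n)\ge\arg\nu-h(0)$. A continuum of unit
density contributes exactly $2\arg\nu$. In the rectangle,
$\operatorname{Im}\nu\ge0.75$ and $h(0)\le\sqrt y$.

Only the levels $n=2,\dots,9$ exceed the comparison weights. They add at most
$y\sum(w_n-20/n^3)/(E_n+2.5\times10^{-3})^2$. The terms of this sum are 433,
1977, 624, 362, 251, 183, 128 and 67. Therefore
\begin{equation}\label{j0}
 \operatorname{Im}G_0\le20\pi\coth(0.75\pi)+20\sqrt y+4100\,y<67 .
\end{equation}

\emph{The size of the excited wave.} The function $\psi=(H_0-\zeta)^{-1}\phi$
decays exponentially and contains only the harmonics $Y_{00}$ and $Y_{20}$. Let
$X(r)$ be the vector of its two reduced radial functions, and put
\[
 M_k=\int r^k|X|^2dr,\qquad K_k=\int r^k|X'|^2dr,\qquad
 s_k^2=\|r^k\phi\|^2=\frac{(2k+6)!}{40}.
\]
By Eq.~(\ref{j0}), $M_0=\operatorname{Im}G_0/y\le\bar M\equiv67/y$. Multiply the
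radial equation by $r^kX^*$ and integrate by parts. In the real part, the
centrifugal term and the term $-EM_k$ are nonnegative and can be dropped. The
real and imaginary parts give
\begin{align}
 K_k&\le2M_{k-1}+\tfrac12k(k-1)M_{k-2}+2s_k\bar M^{1/2},\label{re}\\
 yM_k&\le\tfrac12k\,(M_{k-1}K_{k-1})^{1/2}+s_k\bar M^{1/2}.\label{im}
\end{align}

Since $\bar M^{1/2}>385$, we have $K_1\le2.165\,\bar M$. Write
$M_2=\bar M\bar r^2$, so that $M_1\le\bar M\bar r$. Equation~(\ref{im}) with
$k=2$ gives $y\bar r^2\le1.472\,\bar r^{1/2}+0.79$. It follows that
\begin{equation}
 M_2\le\bar Mr_y^2,\qquad r_y=(1.53/y)^{2/3}\ge226 .
\end{equation}
Next, Eq.~(\ref{re}) gives $K_3\le2.02\,\bar Mr_y^2$. Write
$M_4=q\bar Mr_y^4$ and use $M_3^2\le M_2M_4$. Equation~(\ref{im}) with $k=4$
gives $1.53\,q\le2.843\,q^{1/4}+0.0002$, so $q<2.3$.

\emph{The effect of the fields.} Applying the resolvent identity twice gives
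the exact relation
\begin{equation}
 G-G_0=-\langle\psi^*,U\psi\rangle
 +\langle U\psi^*,(H-\zeta)^{-1}U\psi\rangle .
\end{equation}
The last term is at most $\|U\psi\|^2/y$ in modulus. Terms odd in $x$ drop out
of this norm and of the first term, because $\psi$ is axially symmetric.

On the span of $Y_{00}$ and $Y_{20}$, the matrix of $\sin^2\theta$ has diagonal
elements $2/3$ and $10/21$ and off--diagonal element $-2/\sqrt{45}$. Its largest
eigenvalue is below 0.885. Hence
\begin{equation}\label{eps}
 |G-G_0|\le67\,\epsilon(y),\qquad
 \epsilon(y)=0.885\,\frac{\beta r_y^2}{y}
 +2.3\Big(\frac{\beta r_y^2}{y}\Big)^2+0.443\,\frac{F^2r_y^2}{y^2}.
\end{equation}
At the lower and upper edges of the rectangle,
\begin{equation}
 \epsilon(\tfrac34W)\le0.0125+0.0564\,u,\qquad
 \epsilon(\tfrac54W)\le0.0037+0.0103\,u .
\end{equation}
In particular, $\operatorname{Im}G(E+i\gamma)\le J=68+3.8\,u$.

\emph{Proof of Eq.~(\ref{band2}).} Let $\delta=\Delta_2/W$. Since
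$\Delta_2^2\le2u\sigma_2^2$, we have $\delta^2\le0.002\,u$. For $u\le7$ this
gives $|\delta|<0.119$, so $E_c$ is more than $3.35\,W$ from both ends of the
energy range in Eq.~(\ref{rect}).

For the part of $\mu$ inside the window, the Poisson integral at height
$\gamma$ is largest at an energy inside the window. There it is at most
$\operatorname{Im}G\le J$. This proves the second inequality.

For the first, put $e=(E-E_c)/W$ and
\[
 \ell(e)=\sum_{k=0,\pm2}\frac{3/4}{(e-k)^2+9/16}.
\]
One has $\ell\ge1$ for $|e|\le5/2$. Therefore
\[
 \|\Pi\phi\|^2\le\int\ell\,d\mu
 =W\sum_{k=0,\pm2}\operatorname{Im}G(E_c+kW+i\gamma)\le3JW .
\]

\emph{Proof of Eq.~(\ref{band1}).} Let $L=\int\exp(-e^2)\,d\mu$, let $L_0$ be
its field--free value, and put $L_*=\sqrt\pi\,W\rho=0.011198$.

For $\delta=0$, the contributions of $n=16,\dots,30$ to $10^3L_0$ are 0.097,
0.613, 1.565, 2.233, 2.194, 1.701, 1.138, 0.697, 0.407, 0.232, 0.132, 0.075,
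0.043, 0.026 and 0.015. Their sum is 11.168. With these weights, the mean of
$e$ is smaller than 0.011 in modulus. Jensen's inequality then gives, for
general $\delta$,
\begin{equation}\label{l0}
 L_0/L_*\ge0.997\,\exp(-0.022|\delta|-\delta^2)\ge0.994-0.002\,u .
\end{equation}

By Cauchy's formula,
\[
 L-L_0=\frac1\pi\operatorname{Im}\int_{\operatorname{Im}\zeta=5W/4}
 \exp\Big[-\frac{(\zeta-E_c)^2}{W^2}\Big](G-G_0)\,d\zeta .
\]
On the edge of the rectangle we use Eq.~(\ref{eps}). Elsewhere we use
$|G-G_0|\le18/y$, which holds because both numbers lie in the same disk of
diameter $\|\phi\|^2/y$. The result is
\begin{equation}\label{l1}
 \frac{|L-L_0|}{L_*}\le\frac{\exp(25/16)}{\pi\rho}
 \Big[67\,\epsilon(\tfrac54W)+4\times10^4\operatorname{erfc}(3.35)\Big]
 \le0.030+0.060\,u .
\end{equation}

Finally, $|\ell'/\ell|\le4/3$ implies $\exp(-e^2)\le\exp(-25/4)\,\ell(e)$
outside the window. The part of $L$ that comes from there is at most
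\begin{equation}\label{l2}
 3JW\exp(-25/4)\le(0.013+0.001\,u)\,L_* .
\end{equation}
By Eqs.~(\ref{l0})--(\ref{l2}), the window contributes at least
$(0.951-0.063\,u)L_*$. Since $\Lambda_0=2\pi g^2L_*/\alpha$, Eq.~(\ref{lin})
with $N=100$ gives Eq.~(\ref{band1}).

\section{The limit set by the fluences}\label{applimit}

The first step below is an inequality form of the Zakharov--Shabat trace
formula \cite{zakharov}, which is used to design minimum--energy pulses in
magnetic resonance \cite{epstein}. We prove it with a time--dependent loss.

Let $\Omega(t)$ be any bounded complex coupling of finite duration, with
$2\pi\int|\Omega|^2dt=S$. The amplitudes of an atom that has neither decayed nor
entered the band obey
\[
 i\dot a=\Omega^*b,\qquad
 i\dot b=\big[\Delta-\tfrac i2(\Gamma+\Gamma_2(t))\big]b+\Omega a .
\]
At any fixed time, $a$ is entire in $\Delta$, and $|a|\le1$ for
$\operatorname{Im}\Delta\le0$. For $\Delta=-iy$ with $y>0$,
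\[
 |1-a(-iy)|\le\iint_{t''<t'}|\Omega(t')\Omega(t'')|\,e^{-y(t'-t'')}dt'dt''
 \le\frac{S}{2\pi y}.
\]
The Poisson--Jensen inequality gives
\[
 \int\frac{y^2\lambda(\Delta)}{\Delta^2+y^2}\,d\Delta\le-2\pi y\ln|a(-iy)|,
 \qquad\lambda=-\ln|a|^2\ge0 .
\]
Letting $y\to\infty$, we obtain $\int\lambda\,d\Delta\le S$.

Let $\varrho(\Delta)$ be the Gaussian Doppler distribution, and put
$\varrho_0=\varrho(x_0\sigma_1)$. For each $\Delta$, the expression
$\varrho\,(1-e^{-\lambda})-\varrho_0\lambda$ is largest over $\lambda\ge0$ at
\[
 \lambda_*=\tfrac12\max\{x_0^2-\Delta^2/\sigma_1^2,\,0\}.
\]
By Eq.~(\ref{x0}), $\int\lambda_*\,d\Delta=S$. Integration over $\Delta$
therefore gives, at every time,
\[
 \langle1-|a|^2\rangle\le\int\varrho\,(1-e^{-\lambda_*})\,d\Delta=\eta_* .
\]

The ground--state population is at least $|a|^2$. If $\eta(t)$ is the mean
population of the band, the mean population of $2p_z$ is thus at most
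$\eta_*-\eta(t)$. Hence $\dot\eta\le\Gamma_2(\eta_*-\eta)$, which integrates to
Eq.~(\ref{limit}). For noisy pulses the argument applies to each realization.

To approach the limit when $\Gamma=0$, use the envelopes at the end of
Appendix~\ref{applaw}, and let $N\to\infty$ at fixed $m$ and $W$. The fluence
stays constant and $R\to0$. By stationary phase,
$\Lambda(\Delta)\to2\pi m f_0(\Delta/W)^2$. Polynomials times a Gaussian are
dense in $L^2$, so this limit can approximate $\lambda_*$ arbitrarily well in
$L^1$ with the same integral $S$. The excited fraction then approaches
$\eta_*$. We cut the tails far enough out and apply the second pulse
afterwards. It transfers the fraction $1-e^{-\Phi_2/\Phi_0}$ of the excited
atoms, which completes the proof.

\end{document}
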